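\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\epsi{\varepsilon}
\def\pa{\partial}
\def\psib{{\bar\psi}}
\def\At{{\tilde A}}
\def\Cc{{\cal C}}
\def\ff{\mathfrak f}
\def\dd{\mathfrak d}
\def\sk{\vskip .3cm}
\def\noi{\noindent}

\begin{document}

\begin{center}
{\bf A UNIVERSAL SUPERALGEBRA FOR COMPOSITE $p$-FORMS,\\
AND THE SIX-FORM OF $D=11$ SUPERGRAVITY}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The flat vacua of supergravity are described by free differential algebras (FDA's) whose Cartan-Maurer equations are bilinear in the gravitino. We prove that {\sl all} such FDA's with $n$ supercharges, with any number of mutually coupled $p$-forms, are resolved by a single Lie superalgebra. Every $p$-form is a covariant polynomial in the one-forms of the free three-step nilpotent superalgebra on $n$ odd generators.

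For the $D=11$ FDA with both the three-form and the six-form, this superalgebra coincides with the first three levels of the dual algebra of extended Lie derivatives. It has 11472 generators, against more than 1.38 million in the known construction of a composite six-form. We also prove that the six-form is {\sl not} composite on the D'Auria-Fr\'e algebras, leaving one special member of their one-parameter family undecided.
\end{abstract}

\section{Introduction}

The antisymmetric tensors of supergravity find their place in free differential algebras (FDA's) \cite{Sullivan,DF}, where the Cartan-Maurer equations of a Lie superalgebra are supplemented by equations for $p$-forms. There are two known ways to return from an FDA to an ordinary Lie superalgebra.

The first uses Lie derivatives along antisymmetric tensors \cite{CP}. In this way Castellani \cite{C05} constructed the dual algebra of an FDA with one $p$-form (see also \cite{C06,C13}). For the three-form of $D=11$ supergravity \cite{CJS} he found a membrane charge $Z^{ab}$ and a vector-spinor charge $Q^{a\al}$. He proposed to extend the method to several $p$-forms, and in particular to the six-form.

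The second way is to {\sl resolve} the FDA, that is, to write its $p$-forms as polynomials in the one-forms of a larger Lie superalgebra. D'Auria and Fr\'e \cite{DF} did this for the three-form, with charges $Z^{ab}$, $Z^{a_1\dots a_5}$ and one extra spinor. Their two solutions belong to a one-parameter family \cite{BAIPV,GSS}. The same problem arises in the search for manifestly supersymmetric Wess-Zumino terms \cite{GS,BS,CAIP}, where it has been solved for various branes, each with its own algebra. Andrianopoli, D'Auria and Ravera \cite{ADR} argued from examples that every supersymmetric FDA has a hidden superalgebra with nilpotent fermionic generators. They also pointed out that no expression for the six-form on the D'Auria-Fr\'e algebra is known. The only composite six-form we know of is Sezgin's \cite{Sezgin}. It uses charges $Z^{AB}$ and $Z^{A_1\dots A_5}$ with all possible superspace indices: there are more than 1.38 million generators, on seven levels.

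In this paper we obtain the following results.

\sk
\noi i) Every FDA bilinear in an $n$-component gravitino is resolved by the free three-step nilpotent superalgebra $\ff_n$. The algebra depends only on $n$, and not on the spacetime dimension or on the number, degrees and couplings of the $p$-forms. This proves the assertion of \cite{ADR} for flat vacua. For cocycles of ordinary superspace a single vector-spinor suffices at the third level, and we give the potential explicitly.

\sk
\noi ii) For the $D=11$ FDA with three-form and six-form, the extended Lie derivatives generated by the supercharges form, up to the third level, exactly $\ff_{32}$. Thus the dual algebra proposed in \cite{C05} also resolves the FDA, and the four upper levels of \cite{Sezgin} are not needed.

\sk
\noi iii) The six-form is not composite on either of the two algebras of \cite{DF}. The same holds for the whole family of \cite{BAIPV}, except possibly in one case specified in Section 3.3.

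\sk
Free Lie superalgebras were introduced in this context by Gomis, Kleinschmidt and Palmkvist \cite{GKP}, who computed their lowest levels and related them to the algebra of \cite{Sezgin}. We combine them with two standard tools: a degree bound from homological algebra \cite{Gruenberg,Berger} and a Laplacian in the manner of Kostant \cite{Kostant}.

Section 2 contains the general theory and Section 3 the eleven-dimensional case. Section 4 lists what remains open.

\section{FDA's with several $p$-forms and their Lie superalgebras}

We consider FDA's generated by fermionic one-forms $\psi^\al$, $\al=1,\dots,n$, and by bosonic forms $B^i$ of degrees $p_i\geq 1$, the vielbein $V^a$ among them. Their equations are
\begin{equation}
d\psi^\al=0,\qquad dB^i=C^i_{\al\be}(B)\,\psi^\al\psi^\be ,\qquad d^2=0,
\label{fda}
\end{equation}
where $C^i_{\al\be}=C^i_{\be\al}$ is a polynomial in the $B$'s, of form degree $p_i-1$.

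Assign {\sl weight} 1 to $\psi$ and $2p_i$ to $B^i$, i.e.\ twice the length dimension. A monomial of form degree $p+1$ has weight $2p$ exactly when it contains two $\psi$'s. So (\ref{fda}) only says that the FDA contains no dimensionful constant. This covers the flat vacuum FDA's of $D=11$, IIA and IIB supergravity with their dual potentials, and their extensions by the worldvolume field strengths of D-branes and of the M5-brane \cite{CAIP,FSS13}. It excludes anti-de Sitter, gauged and massive theories.

Signs are governed by the total parity, form degree plus fermion number. Thus $\psi$ commutes with everything and the $V^a$ anticommute among themselves. Derivatives with respect to forms act from the left, and $\pa_\al=\pa/\pa\psi^\al$. The spin connection will be restored in Section 2.3.

\subsection{The algebra of extended Lie derivatives}

We call {\sl contraction} any derivation that lowers the form degree by one. It has the form $i_\epsi=\epsi^\al\pa_\al+\epsi^i\,\pa/\pa B^i$, where $\epsi^\al$ is constant and $\epsi^i$ is a $(p_i-1)$-form, polynomial in all the generators. The corresponding extended Lie derivative is the graded commutator $\ell_\epsi=[i_\epsi,d\}$. For a single $p$-form these are the operators of \cite{C05} on the rigid FDA. Since $[\ell_\epsi,d\}=0$, we have
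\begin{equation}
[\ell_{\epsi_1},\ell_{\epsi_2}\}=\big[\,[\ell_{\epsi_1},i_{\epsi_2}\}\,,\,d\,\big\},
\label{derived}
\end{equation}
and $[\ell_{\epsi_1},i_{\epsi_2}\}$ is again a contraction. This is the usual derived bracket \cite{KS}. The extended Lie derivatives therefore close on a Lie superalgebra for any number of $p$-forms.

\sk
\noi {\sl Note:} the elements of this algebra are operators, and parameters that give the same operator are identified. The Jacobi identity is then automatic, and the nonassociativity discussed in \cite{C13} does not arise. In exchange, the linear independence of a proposed set of generators has to be proved.

\sk
For a symmetric bispinor $z^{\al\be}$ define the odd derivation $\Cc(z)=z^{\al\be}C^i_{\al\be}\,\pa/\pa B^i$. Writing $\epsi\psi$ for $\epsi^{(\al}\psi^{\be)}$, we have $d=\Cc(\psi\psi)$. For commuting constant parameters $\epsi$ and $z$ set
\begin{equation}
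Q_\epsi=[\epsi^\al\pa_\al,d]=2\,\Cc(\epsi\psi),\qquad Z_z=\{\Cc(z),d\}.
\end{equation}
Then (\ref{derived}) gives
\begin{equation}
\{Q_\epsi,Q_{\epsi'}\}=-2Z_{\epsi\epsi'},\qquad
[Q_\epsi,Z_z]=2\,\big[\{\Cc(\epsi\psi),\Cc(z)\},d\,\big].
\label{QZ}
\end{equation}
We define the {\sl dual algebra} $\dd$ as the Lie superalgebra generated by the $Q_\epsi$. It is graded by the {\sl level}, the number of $Q$'s in a multiple commutator. We denote by $\dd^{(3)}$ its quotient by the levels $\geq4$.

\subsection{The free three-step superalgebra and its cohomology}

Let $\ff_n$ be the free Lie superalgebra on $n$ odd generators $Q_\al$, divided by its levels $\geq 4$. Every $\dd^{(3)}$ is a quotient of $\ff_n$. Level 2 of $\ff_n$ is spanned by the $\{Q_\al,Q_\be\}$. Level 3 is spanned by the $[\{Q_\al,Q_\be\},Q_\ga]$, whose totally symmetric part vanishes by the Jacobi identity. The three levels have dimensions
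\begin{equation}
n,\qquad \tfrac12 n(n+1),\qquad \tfrac13 n(n^2-1).
\label{dims}
\end{equation}
The dual one-forms $\psi^\al$, $E^{\al\be}$, $\eta^{\al\be,\ga}$ have weights 1, 2, 3 and satisfy
\begin{equation}
d\psi^\al=0,\qquad dE^{\al\be}=\psi^\al\psi^\be,\qquad
d\eta^{\al\be,\ga}=E^{\al\be}\psi^\ga-E^{\ga(\al}\psi^{\be)} .
\label{CM}
\end{equation}
Both $E$ and $\eta$ are symmetric in $\al\be$, and $\eta^{(\al\be,\ga)}=0$. The $d\eta$ span all the closed two-forms of type $E\psi$. The generators of level 3 are fermionic and central, hence nilpotent.

By a form on $\ff_n$ we mean a polynomial in these one-forms with constant coefficients. We need the following property.

\sk
\noi {\bf (A)} {\sl On $\ff_n$, every closed $k$-form of weight $w\leq 2k-2$ is exact.}

\sk
This is a case of a known bound for algebras without relations of low degree \cite{Berger}. We prove it with Gruenberg's resolution \cite{Gruenberg}, using two textbook facts. First, the Chevalley-Eilenberg cohomology of a Lie superalgebra is ${\rm Ext}_U(\mathbb R,\mathbb R)$, where $U$ is the enveloping algebra \cite{Musson}; for a graded superalgebra this identification respects the grading. Second, a graded left ideal of a free associative algebra is a free module with a homogeneous basis \cite{Cohn}.

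Let $T$ be the free associative algebra on the $Q_\al$, and $T_+$ its part of positive level. Then $U=T/J$, where the two-sided ideal $J$ lies in levels $\geq4$. Define a decreasing chain of left ideals by
\begin{equation}
L_0=T,\qquad L_1=T_+,\qquad L_{k+2}=JL_k .
\end{equation}
Each $L_k$ is free over $T$, so $F_k=L_k/L_{k+2}=L_k/JL_k$ is free over $U$. For $k\geq1$ the inclusion $L_k\subset L_{k-1}$ induces a map $F_k\to F_{k-1}$. Its kernel is $L_{k+1}/L_{k+2}$, which is the image of $F_{k+1}$. The cokernel of $F_1\to F_0$ is $T/T_+=\mathbb R$. Hence the $F_k$ form a free resolution of $\mathbb R$, and the $k$-th cohomology can only have weights at which $F_k$ has generators. Now $L_{2m}$ lies in levels $\geq 4m$, and $L_{2m+1}$ in levels $\geq4m+1$. In both cases $L_k$ lies in levels $\geq 2k-1$, which proves (A).

\subsection{Resolution of the FDA}

We next construct covariant potentials. Let $\ga^I$ be a basis of the symmetric $n\times n$ matrices, and put
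\begin{equation}
E^I=\ga^I_{\al\be}E^{\al\be},\qquad K^I=\psi\ga^I\psi,\qquad
\eta^{I\ga}=\ga^I_{\al\be}\,\eta^{\al\be,\ga},\qquad \pa_I=\pa/\pa E^I .
\end{equation}
Then $dE^I=K^I$ and $d\eta^I=E^I\psi-E\ga^I\psi$. Introduce
\begin{equation}
h=h_1+h_2,\qquad h_1=\tfrac12E^{\al\be}\pa_\al\pa_\be,\qquad
h_2=2\,\eta^{I\al}\pa_\al\pa_I,\qquad \Delta=dh+hd .
\label{h}
\end{equation}
The operator $h$ lowers the form degree by one and preserves the weight. Both $d$ and $h$ commute with $GL(n)$.

Moreover $h$ is the adjoint of $d$ for a positive scalar product. To see this, take the $\ga^I$ orthonormal and start from the Fock product, in which multiplication by an orthonormal one-form is adjoint to the derivative with respect to it. Split $d=d_1+d_2$ into the parts acting on $E$ and on $\eta$. Clearly $d_1^\dagger=2h_1$. The form $d\eta^{\al\be,\ga}$ is $3/2$ times the orthogonal projection of $E^{\al\be}\psi^\ga$ on the tensors without totally symmetric part, so $d_2^\dagger=\frac34h_2$. Now multiply the scalar product by $\lambda^{N_E}\mu^{N_\eta}$, where $N_E$ and $N_\eta$ count the factors $E$ and $\eta$. This rescales the two adjoints by independent positive numbers, and we can arrange $d^\dagger=h$.

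The forms of given degree and weight make up a finite-dimensional space, on which the kernel of $\Delta$ is therefore isomorphic to the cohomology. By (A), $\Delta$ is invertible on $k$-forms of weight $w\leq2k-2$, and also on $(k+1)$-forms of the same weight. Since $\Delta$ commutes with $d$, any closed $k$-form $W$ of such a weight satisfies $d\Delta^{-1}W=0$, and so
\begin{equation}
W=d\,(h\Delta^{-1}W).
\label{primitive}
\end{equation}

We now define forms $\hat B^i$ on $\ff_n$, of degree $p_i$ and weight $2p_i$, by induction on $p_i$. The polynomial $C^i_{\al\be}$ contains only forms of degree less than $p_i$, so
\begin{equation}
W^i=C^i_{\al\be}(\hat B)\,\psi^\al\psi^\be
\end{equation}
is already defined. It is closed, because the $\hat B^j$ of lower degree obey (\ref{fda}) and $d^2B^i=0$ in the FDA. Its degree is $k=p_i+1$ and its weight is $2p_i=2k-2$. Hence (\ref{primitive}) applies, and
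\begin{equation}
\hat B^i=h\,\Delta^{-1}\big(C^i_{\al\be}(\hat B)\,\psi^\al\psi^\be\big)
\label{composite}
\end{equation}
obeys (\ref{fda}) as well. If a group acts linearly on $\psi^\al$ and $B^i$ and preserves (\ref{fda}), it acts on $\ff_n$ through $GL(n)$, and each step of the induction is covariant. We have proved our main result.

\sk
\noi {\bf (B)} {\sl Every FDA of the form (\ref{fda}) is resolved by $\ff_n$. The composite $p$-forms are given by (\ref{composite}), and are covariant under all linear symmetries of the FDA.}

\sk
By covariance, the spin connection and any R-symmetry connection can be restored by replacing $d$ with the covariant derivative in both (\ref{fda}) and (\ref{CM}). One may also adjoin to (\ref{fda}) a potential for any cocycle bilinear in $\psi$. Hence the Wess-Zumino terms of the M-branes, of the type II strings and of all the D-branes have left-invariant expressions on one and the same supergroup, that of $\ff_{32}$.

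\subsection{Cocycles of ordinary superspace}

On forms that do not contain $\eta$ we can compute $\Delta$ explicitly. Set $n^{IJ}=\eta^I\ga^J\psi$. In $dn^{IJ}=E^IK^J-\psi\ga^IE\ga^J\psi$ the last term is symmetric in $IJ$, and therefore
\begin{equation}
X^{IJ}=E^IE^J+n^{IJ}-n^{JI}
\end{equation}
is closed. On forms without $\eta$ we have $d=K^I\pa_I$, and the Leibniz rule gives
\begin{align}
\{d,h_1\}&=\tfrac12N_\psi(N_\psi-1)+N_E+2(E\ga^I\psi)^\al\pa_\al\pa_I ,\\
\{d,h_2\}&=2N_EN_\psi-2(E\ga^I\psi)^\al\pa_\al\pa_I+4\,n^{IJ}\pa_I\pa_J ,
\end{align}
where $N_\psi$ counts the factors $\psi$. The last term equals $2N_E(N_E-1)-2X^{IJ}\pa_J\pa_I$. Thus, for a form $f(\psi,E)$ of weight $w=N_\psi+2N_E$,
\begin{equation}
\Delta f=\tfrac12w(w-1)\,f-2X^{IJ}\pa_J\pa_I f .
\label{Laplace}
\end{equation}

Choose the basis so that the $V^a$ are among the $E^I$, with corresponding vector-spinor $\eta^a$. Let $f(\psi,V)$ be homogeneous, closed, and at least quadratic in $\psi$, so that $w\geq2$. Then (\ref{Laplace}) reads
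\begin{equation}
\tfrac12w(w-1)\,f=d(hf)+2X^{ab}\pa_b\pa_a f .
\label{recursion}
\end{equation}
Since $\pa_a$ anticommutes with $d$ on these forms, $\pa_b\pa_af$ is again closed, and it has two fewer $V$'s. We can iterate until the $V$'s are exhausted. Only $\eta^a$ occurs in $hf$ and in $X^{ab}$, so {\sl every such cocycle has a potential made of $\psi$, $E$ and the single vector-spinor $\eta^a$.}

In particular consider a $p$-brane cocycle $f=K_{a_1\dots a_p}V^{a_1}\cdots V^{a_p}$, with $K_{a_1\dots a_p}$ bilinear in $\psi$. Put $m_j=p-2j$ and $\nu_j=(m_j+1)(2m_j+1)$. Iteration of (\ref{recursion}) gives $f=d\Phi$, with
\begin{align}
\Phi&=\sum_{0\leq j\leq p/2}c_j\;h\big(K_{a_1\dots a_p}V^{a_1}\cdots V^{a_{m_j}}\big)\,
X^{a_{m_j+1}a_{m_j+2}}\cdots X^{a_{p-1}a_p},\nonumber\\
c_0&=\frac1{\nu_0},\qquad c_{j+1}=\frac{2m_j(m_j-1)}{\nu_{j+1}}\,c_j .
\label{WZ}
\end{align}

\section{The $D=11$ FDA with three-form and six-form}

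We take $\{\Ga_a,\Ga_b\}=2\eta_{ab}$ with mostly plus signature, and $\psib=\psi^TC$. The matrices $C\Ga^a$, $C\Ga_{ab}$, $C\Ga_{a_1\dots a_5}$ are a basis of the symmetric $32\times32$ matrices. The corresponding components of $E$ are called $V^a$, $B_{ab}$, $B_{a_1\dots a_5}$. Those of $\psi\psi$ are $K^a$, $K_{ab}$, $K_{a_1\dots a_5}$, and those of a bispinor $z$ are $z^a$, $z_{ab}$, $z_{a_1\dots a_5}$.

With rescaled fields, the FDA of \cite{DF} is
\begin{equation}
d\psi=0,\qquad dV^a=K^a,\qquad dA=G_4,\qquad d\At=G_7-15\,A\,G_4 ,
\label{fda11}
\end{equation}
where $G_4=K_{ab}V^aV^b$ and $G_7=K_{a_1\dots a_5}V^{a_1}\cdots V^{a_5}$. It closes by the Fierz identities \cite{DF,Sezgin}
\begin{equation}
K^aK_{ab}=0,\qquad K^aK_{abcde}=3K_{[bc}K_{de]} .
\label{Fierz}
\end{equation}

\subsection{The dual Lie superalgebra}

For (\ref{fda11}) the derivation $\Cc(z)$ is
\begin{equation}
\Cc(z)=z^a\pa_a+z_{ab}V^aV^b\,(\pa_A-15A\,\pa_\At)+z_{a_1\dots a_5}V^{a_1}\cdots V^{a_5}\,\pa_\At .
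\end{equation}
Its three terms define $Z_z=z^aP_a+z_{ab}Z^{ab}+z_{a_1\dots a_5}Z^{a_1\dots a_5}$. Introduce the matrices
\begin{align}
M_b(z)&=z^a\Ga_{ab}+z_{ab}\Ga^a,\nonumber\\
M_{bcde}(z)&=z^a\Ga_{abcde}+z_{abcde}\Ga^a-6\,z_{[bc}\Ga_{de]} .
\label{M}
\end{align}
The contraction $\{\Cc(\epsi\psi),\Cc(z)\}$ annihilates $\psi$ and $V^a$, and sends
\begin{align}
A&\mapsto 2\,\bar\epsi M_b(z)\psi\,V^b,\nonumber\\
\At&\mapsto 5\,\bar\epsi M_{bcde}(z)\psi\,V^bV^cV^dV^e+30\,A\;\bar\epsi M_b(z)\psi\,V^b .
\end{align}
We are thus led to the extended Lie derivatives
\begin{align}
Q^{b\al}&=[\,\psi^\al V^b\pa_A+15A\,\psi^\al V^b\pa_\At\,,\,d\,],\nonumber\\
Q^{bcde\,\al}&=[\,\psi^\al V^bV^cV^dV^e\pa_\At\,,\,d\,],
\label{Q3}
\end{align}
in terms of which (\ref{QZ}) becomes
\begin{align}
\{Q_\al,Q_\be\}&=-2\big(C\Ga^aP_a+C\Ga_{ab}Z^{ab}+C\Ga_{a_1\dots a_5}Z^{a_1\dots a_5}\big)_{\al\be},\nonumber\\
[Q_\al,Z_z]&=4\,(CM_b(z))_{\al\be}\,Q^{b\be}+10\,(CM_{bcde}(z))_{\al\be}\,Q^{bcde\,\be}.
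\label{dual11}
\end{align}
These are the only nonzero brackets of $\dd^{(3)}$. There are $352+10560=10912$ operators (\ref{Q3}), which by (\ref{dims}) is the dimension of level 3 of $\ff_{32}$. We show in three steps that they are a basis of level 3 of $\dd$.

\sk
\noi i) {\sl They all lie in level 3.} Suppose that the spinors $\lambda^b$ and $\lambda^{bcde}$ (the latter antisymmetric) satisfy
\begin{equation}
M_b(z)\lambda^b+M_{bcde}(z)\lambda^{bcde}=0\qquad\hbox{for all $z$ with $z^a=0$.}
\label{inj}
\end{equation}
We claim that they vanish. After complexification we may use hermitian Euclidean $\Ga$'s. On spinor-valued $k$-forms in eleven dimensions let $L=\sum_a e_a\otimes\Ga_a$, where $e_a$ is exterior multiplication by the $a$-th basis vector. Then
\begin{equation}
L^\dagger L-LL^\dagger=11-2\sum_a e_ae_a^\dagger=11-2k ,
\end{equation}
so $L$ is injective for $k\leq5$. The coefficient of $z_{abcde}$ in (\ref{inj}) gives $\Ga^{[a}\lambda^{bcde]}=0$, hence $\lambda^{bcde}=0$. The coefficient of $z_{ab}$ then gives $\Ga^{[a}\lambda^{b]}=0$, hence $\lambda^b=0$. Consequently the coefficients on the right of the second line of (\ref{dual11}) span a space of the full dimension 10912, and each operator (\ref{Q3}) is a combination of brackets $[Q_\al,Z_z]$.

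\sk
\noi ii) {\sl If $K^a\bar\lambda_a\psi=0$ for constant spinors $\lambda_a$, then $\lambda_a=0$.} The $\psi$-derivatives of (\ref{Fierz}) say that the two-forms $M_b(E)\psi$ and $M_{bcde}(E)\psi$ are closed. The matrices $CM$ are symmetric, so by step i) the components of these two-forms are independent, even after setting $V^a=0$. Being 10912 in number, they are a basis of the closed two-forms of type $E\psi$. Under our hypothesis $V^a\bar\lambda_a\psi$ is such a form, and it vanishes at $V^a=0$. All its coefficients in this basis therefore vanish, and $\lambda_a=0$.

\sk
\noi iii) {\sl They are linearly independent.} Suppose $\bar\lambda_bQ^b+\bar\lambda_{bcde}Q^{bcde}=0$. Acting on $A$ gives $K^b\bar\lambda_b\psi=0$, so $\lambda_b=0$ by step ii). Acting on $\At$ then gives $K^b\bar\lambda_{bcde}\psi\,V^cV^dV^e=0$, so $\lambda_{bcde}=0$, again by step ii).

\sk
The lower levels have full dimension too. If $Z_z=0$, then (\ref{dual11}) and step iii) force the matrices (\ref{M}) to vanish, and so $z=0$. Also $Q_\epsi V^a=2\bar\epsi\Ga^a\psi$ vanishes only for $\epsi=0$. Thus $\dd^{(3)}$ is a quotient of $\ff_{32}$ of the same dimension, $32+528+10912=11472$. Together with (B) this gives:

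\sk
\noi {\bf (C)} {\sl The dual algebra (\ref{dual11}) of the $D=11$ FDA is isomorphic to $\ff_{32}$. Both the three-form and the six-form are Lorentz invariant polynomials in its one-forms.}

\subsection{The composite forms}

By step ii) we can trade $\eta^{\al\be,\ga}$ for a vector-spinor $\chi_b$ and a four-form-spinor $\chi_{bcde}$. The Cartan-Maurer equations (\ref{CM}) then read
\begin{align}
&d\psi=0,\qquad dV^a=K^a,\qquad dB_{ab}=K_{ab},\qquad dB_{a_1\dots a_5}=K_{a_1\dots a_5},\nonumber\\
&d\chi_b=(V^a\Ga_{ab}+B_{ab}\Ga^a)\,\psi,\nonumber\\
&d\chi_{bcde}=(V^a\Ga_{abcde}+B_{abcde}\Ga^a-6B_{[bc}\Ga_{de]})\,\psi .
\label{CM11}
\end{align}
Omitting $B_{a_1\dots a_5}$ and $\chi_{bcde}$ we recover, up to conventions, the algebra of \cite{C05}. Eq.s (\ref{CM11}) also appear among those of \cite{Sezgin}. There, however, the three-form uses a one-form of level 4, and the six-form uses one-forms of all levels up to 7. By (C), all of these can be dispensed with.

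For the three-form, (\ref{WZ}) with $p=2$ has $c_0=1/15$ and $c_1=4/15$, and yields
\begin{equation}
A=\tfrac13B_{ab}V^aV^b+\tfrac8{15}\big(\bar\eta^a\Ga_{ab}\psi\,V^b+\bar\eta^a\Ga^b\psi\,B_{ab}\big).
\label{A}
\end{equation}
Here $\eta^a$ is the combination of the $\chi$'s defined by $d\eta^a=V^a\psi-EC\Ga^a\psi$. With this $A$, the form $G_7-15AG_4$ is closed, of degree 7 and weight 12. By (\ref{primitive}) the six-form is
\begin{equation}
\At=h\,\Delta^{-1}\big(G_7-15\,A\,G_4\big).
\label{At}
\end{equation}

\subsection{The six-form and the D'Auria-Fr\'e algebras}

The D'Auria-Fr\'e algebras are the quotients of $\ff_{32}$ that retain one spinor at level 3. Their equations are the first line of (\ref{CM11}) together with
\begin{equation}
d\phi={\cal M}(E)\,\psi,\qquad
{\cal M}(z)=k_1\,z^a\Ga_a+k_2\,z_{ab}\Ga^{ab}+k_5\,z_{a_1\dots a_5}\Ga^{a_1\dots a_5}.
\label{DFalg}
\end{equation}
Closure imposes one linear relation on the constants $k_1,k_2,k_5$, which are not all zero. Up to the normalization of $\phi$ one parameter $s$ remains \cite{BAIPV,GSS}. The three-form is composite for $s\neq0$, and the algebras of \cite{DF} have $s=3/2$ and $s=-1$. The constant $k_5$ vanishes only at $s=-6$, where $B_{a_1\dots a_5}$ can be omitted. The six-form is composite precisely when the seven-cocycle $G_7-15AG_4$, which also appears in \cite{FSS18}, is exact. We show that it is not.

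\sk
\noi {\bf (D)} {\sl If $k_5\neq0$, no polynomials $A$, $\At$ in the one-forms of the D'Auria-Fr\'e algebra satisfy (\ref{fda11}). The same holds for the algebra with $k_5=0$ and without $B_{a_1\dots a_5}$.}

\sk
We make no ansatz for $A$ and $\At$. The method is to map the complexified Cartan-Maurer equations to a small differential algebra, where the obstruction can be read off. The spin connection, if present, is mapped to zero.

Let $k_5\neq0$. Combine eight of the $\Ga$'s into fermionic oscillators $a_j,a_j^\dagger$, $j=1,\dots,4$. The spinors form $\Lambda(\mathbb C^4)\otimes\mathbb C^2$, with vacua $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$. The Lorentz generator $q=\sum_j(a_j^\dagger a_j-\frac12)$ has eigenvalues $0,\pm1,\pm2$ on spinors and $0,\pm1$ on vectors. Consider the two spinors of charge $q=-1$
\begin{equation}
\xi=a_1^\dagger|{\uparrow}\rangle+a_2^\dagger|{\downarrow}\rangle,\qquad
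\xi'=a_3^\dagger|{\uparrow}\rangle+a_4^\dagger|{\downarrow}\rangle .
\end{equation}
A covariant vector bilinear in $\xi,\xi'$ would have charge $-2$, and a covariant spinor trilinear in them would have charge $-3$. Both therefore vanish.

Next put $\sigma_l=[a_l^\dagger,a_l]$, and define four bispinors $z_j$ by
\begin{equation}
z_j^a\Ga_a=a_j^\dagger,\qquad (z_j)_{ab}=0,\qquad
(z_j)_{a_1\dots a_5}\Ga^{a_1\dots a_5}=\frac{k_1}{k_5}\,a_j^\dagger\sum_{\substack{l<m\\ l,m\neq j}}\sigma_l\sigma_m .
\end{equation}
The last expression is a pure five-index $\Ga$ matrix, since its three factors belong to orthogonal planes. The matrix ${\cal M}(z_j)$ annihilates every one-particle state. Indeed, if the occupied mode is $j$, the state is killed by $a_j^\dagger$. Otherwise the three $\sigma_l$ with $l\neq j$ take the values $1,-1,-1$, so that $1+\sum\sigma_l\sigma_m=0$.

Now take commuting one-forms $u,u'$ and anticommuting one-forms $x,y,x',v^1,\dots,v^4$, with
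\begin{equation}
du=du'=dv^j=0,\qquad dx=u^2,\qquad dy=uu',\qquad dx'=u'^2 ,
\label{small}
\end{equation}
and substitute
\begin{equation}
\psi=u\,\xi+u'\xi',\qquad
E=x\,\xi\xi+2y\,\xi\xi'+x'\,\xi'\xi'+\sum_jv^jz_j,\qquad \phi=0 .
\label{subst}
\end{equation}
Clearly $d\psi=0$ and $dE=\psi\psi$. Also ${\cal M}(E)\psi=0$, by the two preceding paragraphs. Hence (\ref{subst}) commutes with $d$, and carries any solution of (\ref{fda11}) to a solution in the algebra (\ref{small}).

Under (\ref{subst}) we have $V^a\Ga_a=\sum_jv^ja_j^\dagger$. There are only four $v$'s, so $G_7=0$. To compute $G_4=\psib(V^a\Ga_a)^2\psi$, note that $C$ pairs the charges $-1$ and $+1$ nondegenerately. By $sl(4)\oplus sl(2)$ invariance this pairing is proportional to the wedge product $\Lambda^1\otimes\Lambda^3\to\Lambda^4$ times the antisymmetric form on $\mathbb C^2$. So $G_4$ is a nonzero multiple of the coefficient of $a_1^\dagger a_2^\dagger a_3^\dagger a_4^\dagger$ in
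\[
\Big(\sum_jv^ja_j^\dagger\Big)^2\,(ua_1^\dagger+u'a_3^\dagger)\,(ua_2^\dagger+u'a_4^\dagger).
\]
Explicitly, with $\kappa\neq0$,
\begin{align}
G_4&=\kappa\,\big[\,u^2\,v^3v^4+uu'\,(v^2v^3-v^1v^4)+u'^2\,v^1v^2\,\big]=dA_0,\\
A_0&=\kappa\,\big[\,x\,v^3v^4+y\,(v^2v^3-v^1v^4)+x'\,v^1v^2\,\big].
\end{align}
Any other solution of $dA=G_4$ is $A=A_0+c$ with $c$ closed, and $c\,G_4=-d(cA_0)$. The existence of $\At$ would therefore make
\begin{equation}
A_0G_4=\kappa^2\,(x\,u'^2-2y\,uu'+x'u^2)\,v^1v^2v^3v^4
\end{equation}
exact. But by (\ref{small}) the monomial $y\,uu'v^1v^2v^3v^4$ could only come from the derivative of a monomial containing $y$ twice, and $y^2=0$. This proves the first part of (D).

Let now $k_5=0$, with $B_{a_1\dots a_5}$ omitted. Then $k_2\neq0$, since otherwise $d^2\phi=0$ would contradict step ii) of Section 3.1. Use five oscillators, with vacuum $|0\rangle$, and normalize the remaining gamma matrix $\Ga_*$ so that $\Ga_*|0\rangle=|0\rangle$. With $u$ and $v^1,\dots,v^5$ all closed, substitute
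\begin{equation}
\psi=u|0\rangle,\quad V^a\Ga_a=\sum_{j=1}^5v^ja_j^\dagger,\quad
B_{ab}\Ga^{ab}=-\frac{k_1}{k_2}\sum_{j=1}^5v^ja_j^\dagger\Ga_*,\quad \phi=0 .
\end{equation}
Bilinears in $|0\rangle$ have charge $-5$ under $\sum_j(a_j^\dagger a_j-\frac12)$, so $K^a=K_{ab}=0$. Moreover ${\cal M}(E)\psi=0$. The substitution thus commutes with $d$, and its target has $d=0$. Here $G_4=0$, while $G_7$ is a nonzero multiple of $u^2v^1\cdots v^5$, because $C$ pairs the vacuum with the filled state. This contradicts (\ref{fda11}), and completes the proof of (D).

\sk
\noi {\sl Note:} neither substitution applies when $k_5=0$ and $B_{a_1\dots a_5}$ is kept. We have not decided this case.

\section{Conclusions}

We have extended the dual algebra of \cite{C05} to rigid FDA's with any number of $p$-forms, and shown that every FDA bilinear in the gravitino is resolved by a Lie superalgebra with only three levels. The number of levels does not grow with the degree of the forms. It cannot be lowered in general: the first two levels of $\ff_{32}$ form a quotient of each D'Auria-Fr\'e algebra, and so by (D) they do not resolve (\ref{fda11}).

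In eleven dimensions the two ways back from the FDA meet: the algebra obtained from extended Lie derivatives is itself a hidden superalgebra for the three-form and the six-form. Its anticommutator $\{Q,Q\}$ is that of D'Auria and Fr\'e, as anticipated in \cite{C05}. Its third level is larger than their single spinor, which is enough for the three-form but, in the cases covered by (D), not for the six-form.

Several questions remain open. Formula (\ref{At}) determines the six-form by finite-dimensional linear algebra, but we have not expanded it in Lorentz components. We have not found the smallest quotient of $\ff_{32}$ that resolves (\ref{fda11}); in particular the algebra of \cite{C05} and the case in the last Note are undecided. Finally, our results concern the rigid FDA, and we have not constructed an action that gauges (\ref{dual11}).

\begin{thebibliography}{99}

\bibitem{Sullivan} D. Sullivan, {\sl Infinitesimal computations in topology}, Publ. Math. IHES {\bf 47} (1977) 269.

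\bibitem{DF} R. D'Auria and P. Fr\'e, {\sl Geometric supergravity in D=11 and its hidden supergroup}, Nucl. Phys. {\bf B201} (1982) 101.

\bibitem{CP} L. Castellani and A. Perotto, {\sl Free differential algebras: their use in field theory and dual formulation}, Lett. Math. Phys. {\bf 38} (1996) 321, hep-th/9509031.

\bibitem{C05} L. Castellani, {\sl Lie derivatives along antisymmetric tensors, and the M-theory superalgebra}, hep-th/0508213.

\bibitem{C06} L. Castellani, {\sl Extended Lie derivatives and a new formulation of D=11 supergravity}, hep-th/0604213.

\bibitem{C13} L. Castellani, {\sl Higher form gauge fields and their nonassociative symmetry algebras}, arXiv:1310.7185.

\bibitem{CJS} E. Cremmer, B. Julia and J. Scherk, {\sl Supergravity theory in eleven dimensions}, Phys. Lett. {\bf B76} (1978) 409.

\bibitem{BAIPV} I. A. Bandos, J. A. de Azc\'arraga, J. M. Izquierdo, M. Pic\'on and O. Varela, {\sl On the underlying gauge group structure of D=11 supergravity}, hep-th/0406020.

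\bibitem{GSS} G. Giotopoulos, H. Sati and U. Schreiber, {\sl The hidden M-group}, arXiv:2411.11963.

\bibitem{GS} M. B. Green, Phys. Lett. {\bf B223} (1989) 157; W. Siegel, Phys. Rev. {\bf D50} (1994) 2799.

\bibitem{BS} E. Bergshoeff and E. Sezgin, Phys. Lett. {\bf B354} (1995) 256, hep-th/9504140.

\bibitem{CAIP} C. Chryssomalakos, J. A. de Azc\'arraga, J. M. Izquierdo and J. C. P\'erez Bueno, {\sl The geometry of branes and extended superspaces}, hep-th/9904137.

\bibitem{ADR} L. Andrianopoli, R. D'Auria and L. Ravera, {\sl Hidden gauge structure of supersymmetric free differential algebras}, arXiv:1606.07328.

\bibitem{Sezgin} E. Sezgin, {\sl The M-algebra}, hep-th/9609086.

\bibitem{GKP} J. Gomis, A. Kleinschmidt and J. Palmkvist, {\sl Symmetries of M-theory and free Lie superalgebras}, arXiv:1809.09171.

\bibitem{Gruenberg} K. W. Gruenberg, {\sl Resolutions by relations}, J. London Math. Soc. {\bf 35} (1960) 481.

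\bibitem{Berger} R. Berger, {\sl Koszulity for nonquadratic algebras}, J. Algebra {\bf 239} (2001) 705.

\bibitem{Kostant} B. Kostant, {\sl Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. Math. {\bf 74} (1961) 329.

\bibitem{FSS13} D. Fiorenza, H. Sati and U. Schreiber, {\sl Super Lie n-algebra extensions, higher WZW models, and super p-branes with tensor multiplet fields}, arXiv:1308.5264.

\bibitem{KS} Y. Kosmann-Schwarzbach, {\sl Derived brackets}, Lett. Math. Phys. {\bf 69} (2004) 61.

\bibitem{Musson} I. M. Musson, {\sl Lie superalgebras and enveloping algebras}, Graduate Studies in Mathematics {\bf 131}, AMS 2012.

\bibitem{Cohn} P. M. Cohn, {\sl Free rings and their relations}, 2nd ed., Academic Press 1985.

\bibitem{FSS18} D. Fiorenza, H. Sati and U. Schreiber, {\sl Higher T-duality of super M-branes}, arXiv:1803.05634.

\end{thebibliography}

\end{document}
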